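\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{Th}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Prob}{Problem}
\newtheorem*{SC}{Small Cancellation Theorem}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[On pseudo-abelian varieties of groups]
{On pseudo-abelian varieties of groups in which normality is not transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question on varieties of groups that goes back to the 1970's (Problem 16.64 of the Kourovka Notebook) by constructing a variety whose periodic groups are abelian and which contains a group with a subnormal subgroup that is not normal. The same variety contains a two-generator group whose commutator subgroup is not finitely generated.
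\end{abstract}
\maketitle

\section{Introduction}

A nonabelian variety of groups is called \emph{pseudo-abelian} if it contains no finite nonabelian group. Hanna Neumann \cite[Problem 5]{N67} asked whether such varieties exist, and Ol'shanskii \cite{O85} proved that they do. Ivanov and Storozhev \cite{IS04} then found nonabelian varieties with no nonabelian periodic group. A variety is called a \emph{$t$-variety} if normality is transitive in its groups, that is, $K\lhd N\lhd G$ implies $K\lhd G$. Macedo\'nska and Storozhev \cite{MS97} showed that every nonabelian $t$-variety is pseudo-abelian and that Ol'shanskii's varieties are $t$-varieties, and Macedo\'nska \cite{M97} conjectured that every pseudo-abelian variety is a $t$-variety. We disprove this conjecture by means of the following identities.

Write $[a,b]=aba^{-1}b^{-1}$ and $a^b=bab^{-1}$. Let $h$ be a large even integer. For $1\le j\le h$ put $n_j=h^2+j^2$, and let $\e_j=-1$ if $j\le h/2$ and $\e_j=1$ if $j>h/2$. Define
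\begin{gather}
v(x,y)=[x^{10},y^{10}], \notag\\
u(x,y)=x^{\e_1}v(x,y)^{n_1}x^{\e_2}v(x,y)^{n_2}\cdots x^{\e_h}v(x,y)^{n_h}, \label{u}\\
x*y=x\,u(x,y)^{-1}. \notag
\end{gather}
For $k=1,2,\dots$, with $c=[x,y]$, let
\begin{equation}\label{w}
w_k(x,y)=\bigl(\bigl((c*c^{x^{2k}})*c^{x^{-2k}}\bigr)*c^{y^{2k}}\bigr)*c^{y^{-2k}} .
\end{equation}

\begin{Th}
Let $h$ be sufficiently large and let $\V$ be the variety of groups satisfying $w_k(x,y)\equiv1$ for all $k\ge1$. Then the periodic groups and the soluble groups in $\V$ are abelian, and $\V$ contains two-generator groups $\Gamma_1$, $\Gamma_2$ with the following properties.
\begin{enumerate}
\item[(a)] $\Gamma_1$ has a normal subgroup $S\times S$, $S\neq1$, whose two factors are conjugate in $\Gamma_1$. Thus $S\times1$ is subnormal but not normal in $\Gamma_1$.
\item[(b)] The commutator subgroup of $\Gamma_2$ is not finitely generated.
\end{enumerate}
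\end{Th}

As we will see, the first of these identities already excludes finite nonabelian groups. Since it holds in $\Gamma_1$, we obtain a finitely based example.

\begin{Cor}
The single identity $w_1(x,y)\equiv1$ defines a pseudo-abelian variety which is not a $t$-variety.
\end{Cor}

This gives a negative solution to the following problem, which was raised before any pseudo-abelian variety was known.

\begin{Prob}[\cite{KN74}, \cite{MS97}; Problem 16.64 in \cite{KM26}]
Is every pseudo-abelian variety a $t$-variety?
\end{Prob}

Part (b) separates pseudo-abelian identities from Engel identities and positive identities. All three kinds fail in the wreath products $\mathbb Z_p\wr\mathbb Z$, and the last two force finitely generated groups to have finitely generated commutator subgroups, see \cite{MT11}.

The main step of the proof (Lemma \ref{L7}) is a construction of groups in which $a*b$ always equals $1$ or $a$, the choice being dictated by a given homomorphism. Words of the shape \eqref{u}, and the idea of recognizing a relator from a few consecutive exponents, are due to Ol'shanskii \cite{O85}, \cite{O89}. The device of excluding periodic groups by a sequence of identities with growing powers of the variables is that of Ivanov and Storozhev \cite{IS04}. In place of graded diagrams we use the geometric small cancellation theory of Delzant and Gromov \cite{DG08}, in the form given by Coulon \cite{C14}. Iterating it by rescaling, while bounding the overlaps of axes of short elements, is also their method.

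\section{Proof of Theorem}

The first assertion of the Theorem needs no construction. Since $\sum\e_j=0$, we have $a*b=a$ whenever $a$ and $b$ commute. Hence $w_k(a,b)=[a,b]$ in every metabelian group, and a soluble group satisfying $w_1\equiv1$ is abelian. The same follows for finite groups, because a minimal nonabelian finite group is metabelian. If $a^k=b^k=1$, then again $w_k(a,b)=[a,b]$. So any two elements of finite order commute in a group from $\V$. It remains to construct $\Gamma_1$ and $\Gamma_2$.

\medskip

We first fix geometric notation. Let a torsion-free group $G$ act properly and cocompactly by isometries on a proper geodesic $\delta$-hyperbolic space $X$, $\delta>0$, with distance $|x-x'|$. Every $g\neq1$ has positive stable length $\|g\|=\lim|g^mx-x|/m$. An \emph{axis} of $g$ is a geodesic joining the two fixed points of $g$ at infinity. The \emph{cylinder} $Y_g$ is the set of points within $10\delta$ of some axis of $g$. The \emph{overlap} $\ov(f,g)$ is the diameter of the intersection of the $5\delta$-neighborhoods of $Y_f$ and $Y_g$ (zero if it is empty).

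The centralizer $C_G(g)$ is infinite cyclic and malnormal, and it is the stabilizer of $Y_g$. Thus $G$ has the following property.
\begin{enumerate}
\item[(Z)] The group is torsion-free; two commuting elements generate a cyclic subgroup; commutation is transitive on nontrivial elements; and if $g\ne1$ commutes with $g^f$, then $g$ commutes with $f$.
\end{enumerate}
In a group with (Z), nonzero powers of two elements commute only if the elements do. Furthermore, if $[a,b]\neq1$, then $v(a,b)$ does not commute with $a$, for otherwise $a^{10}$ would commute with its conjugate by $b^{10}$.

We use the following special case of the theorem of Delzant and Gromov. For this formulation see \cite[Theorem 6.11, Corollary 3.12, Proposition 3.15]{C14}, or the summary in \cite[Theorem 4.12]{CSW25}.

\begin{SC}
There are absolute positive constants $\delta_0$, $\delta_1$, $\Delta_0$, $\rho_0$ with the following property. Let $G$, $X$ be as above with $\delta\le\delta_0$, and let $\rho\ge\rho_0$. Let $\R$ be a union of finitely many conjugacy classes of nontrivial elements, each generating its centralizer. Suppose that $\|r\|\ge10\pi\sinh\rho$ for $r\in\R$, and $\ov(r,r')\le\Delta_0$ for distinct $r,r'\in\R$. Let $(\dot X,\dot d)$ be obtained by attaching to $X$ a hyperbolic cone of radius $\rho$ over each $Y_r$, $r\in\R$, and let $K=\la\R\ra$. Then $\bar X=\dot X/K$ is a proper geodesic $\delta_1$-hyperbolic space, $\bar G=G/K$ acts on it properly and cocompactly, and
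\begin{equation}\label{K}
\dot d(gx,x)\ge\rho/5\qquad\text{for all } x\in X,\ g\in K\setminus\{1\}.
\end{equation}
\end{SC}

In this situation we write $d$ and $\bar d$ for the metrics of $X$ and $\bar X$, and bars denote images in $\bar X$ and $\bar G$. Recall from \cite[Sects. 4--5]{C14} that, for points of $X$, the distance $\dot d$ is the infimum of the costs of finite chains of points of $X$ joining them. A step from $z$ to $z'$ costs $d(z,z')$. If $z,z'\in Y_r$, it may instead cost their distance $\mu$ in the cone, given by
$$
\sinh(\mu/2)=\sinh\rho\cdot\sin\bigl(\tfrac12\min\{\pi,t/\sinh\rho\}\bigr),
$$
where $t\ge d(z,z')$ is their distance in the length metric of $Y_r$. Put $\psi(t)=2\operatorname{arsinh}(t/\pi)$. This function is increasing and concave, $\psi(0)=0$, and
\begin{equation}\label{cost}
\text{every step from $z$ to $z'$ costs at least } \psi(\min\{d(z,z'),\pi\sinh\rho\}).
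\end{equation}
We have $\bar d\le\dot d\le d$, and the following three statements hold for $x,x'\in X$.
\begin{enumerate}
\item[(S1)] If $\dot d(x,x')\le\rho/10$, then $\bar d(\bar x,\bar x')=\dot d(x,x')$ and $d(x,x')\le\pi\sinh(\dot d(x,x')/2)$.
\item[(S2)] If $\bar d(\bar x,\bar g\bar x')\le R<\rho/10$, then $\dot d(x,gx')\le R$ for some preimage $g$ of $\bar g$.
\item[(S3)] If $\bar g\neq1$ moves $\xi\in\bar X$ by at most $R$, then $\bar d(\xi,\bar x)\le R+1$ for some $x\in X$.
\end{enumerate}
Indeed, (S1) follows from \eqref{K}, \eqref{cost} and subadditivity of concave functions, and (S2) follows from (S1). Suppose that in (S3) a preimage $z$ of $\xi$ is farther than $R$ from $X$. Then some preimage $g$ of $\bar g$ moves $z$ by less than $\dot d(z,X)$. So $g$ preserves the cone containing $z$, whence $g\in C_G(r)\subseteq K$ for some $r\in\R$, a contradiction.

From now on $\delta=\max\{\delta_1,1\}$, an \emph{action} is a pair $(G,X)$ as above with this $\delta$, and the constants implied by $O(\cdot)$ depend only on $\delta$. The following facts are standard consequences of approximation by trees and of the stability of quasigeodesics, see \cite{CDP90} and \cite[Sect. 2]{C14}.
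\begin{enumerate}
\item[(H1)] An axis of $g$ is at Hausdorff distance $O(1)$ from $Y_g$. Every power $g^m$ acts on it as the translation by $m\|g\|$, with an error $O(1)$.
\item[(H2)] Axes of $f$ and $g$ run within $O(1)$ of each other along a segment of length $\ov(f,g)-O(1)$, if this is positive. The projection of $Y_f$ to an axis of $g$ has diameter at most $\ov(f,g)+O(1)$. If each of $x,x'$ is within $R$ of both $Y_f$ and $Y_g$, then $\ov(f,g)\ge|x-x'|-O(R+1)$.
\item[(H3)] For $g\ne1$ and $x\in X$ there is a point $x'$, on a shortest path from $x$ to an axis of $g$, such that $|gx-x|\ge\|g\|+2|x-x'|-O(1)$ and either $x'\in Y_g$ or $|gx'-x'|=O(1)$.
\item[(H4)] An isometry of finite order moves some point by $O(1)$. An isometry that moves both ends of a geodesic segment by at most $R$ moves all its points by $O(R+1)$.
\item[(H5)] For every $M_0\ge1$ there is $M$ such that a path $\mathbb R\to X$ which is an $(M_0,M_0)$-quasigeodesic on all intervals of length $M$ is an $(M,M)$-quasigeodesic, and lies at Hausdorff distance at most $M$ from a geodesic.
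\end{enumerate}

Fix a large constant $\kappa$ depending only on $\delta$. It should exceed the bounds $O(1)$ in (H3), (H4) and in the proof of Lemma \ref{L1}(b). We also use parameters
$$
B\ll L_1\ll\Delta_1\ll L_2\ll\Delta_2\ll\lambda^{-1}\ll\rho\ll h ,
$$
each chosen sufficiently large in terms of $\kappa$ and the preceding ones. None of them depends on the action. Put $T=10\pi\lambda^{-1}\sinh\rho$. Constants in $O_B(\cdot)$ may depend on $\delta$ and $B$, but not on the later parameters.

Call an action \emph{tame} if it has the following two properties.
\begin{enumerate}
\item[(T1)] If $g\neq1$ and $|gx-x|\le\kappa$, then $\dist(x,Y_g)\le B$.
\item[(T2)] If each of two noncommuting elements moves both $x$ and $x'$ by at most $\kappa$, then $|x-x'|\le B$.
\end{enumerate}

Now we define the relators. Let $Q$ be a group satisfying
\begin{equation}\label{Q}
p*q\in\{1,p\}\qquad\text{for all } p,q,
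\end{equation}
or, equivalently, $u(p,q)\in\{p,1\}$. Suppose that an action $(G,X)$ comes with a homomorphism $\ph:G\to Q$. For noncommuting $a,b\in G$ set
$$
r(a,b)=\begin{cases}
a^{-1}u(a,b)&\text{if } \ph(u(a,b))=\ph(a),\\
u(a,b)&\text{otherwise.}
\end{cases}
$$
By \eqref{Q}, $\ph(r(a,b))=1$. Note that $r(a,b)$ depends only on the pair $(a,v(a,b))$, and that this dependence commutes with conjugation. The \emph{size} of $(a,b)$ is the number $s=h^2\|v(a,b)\|$. Let $\R(L)$ be the set of all nontrivial elements $r(a,b)$ with $(a,b)$ of size at most $L$.

The triple $(G,X,\ph)$ is called \emph{good} if the action is tame and, for $i=1,2$,
\begin{enumerate}
\item[(R1)] every $r\in\R(L_i)$ generates its centralizer and satisfies $\|r\|\ge T$;
\item[(R2)] $\ov(r,r')\le\Delta_i$ for all distinct $r,r'\in\R(L_i)$.
\end{enumerate}
We will prove in Lemmas \ref{L5} and \ref{L6} that factoring out $\R(L_1)$ turns a good triple into a good triple. The first two lemmas apply to all tame actions.

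\begin{lemma}\label{L1}
There is $C=O_B(1)$ such that in every tame action:
\begin{enumerate}
\item[(a)] $|gx-x|\ge\|g\|+2\dist(x,Y_g)-C$ for all $g\ne1$, $x\in X$;
\item[(b)] $\ov(f,g)\le4(\|f\|+\|g\|)+C$ whenever $[f,g]\ne1$;
\item[(c)] if $[a,b]\ne1$ and $\|v(a,b)\|\le1$, then some point on an axis of $v(a,b)$ is moved by at most $C$ by both $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (H3) and (T1).

For (b), let $I$ be the segment given by (H2). By (H1), the elements $[f,g]$ and $[f,g]^f$ move by $O(1)$, hence by at most $\kappa$, each point of $I$ at distance at least $2(\|f\|+\|g\|)+O(1)$ from the ends of $I$. If these two elements commuted, then by (Z) the element $f$ would commute with $[f,g]$, so with $f^g$, and so with $g$. Hence (T2) applies and gives (b).

For (c), we first show that $E=\inf_x\max\{|ax-x|,|bx-x|\}$ is $O_B(1)$. If not, there are tame actions $(G_i,X_i)$ and pairs $(a_i,b_i)$ as in (c) with $E_i\to\infty$. Divide the metric of $X_i$ by $E_i$, take base points at which the infimum is attained up to $1$, and pass to an ultralimit. We obtain a real tree with isometries $a,b$ that have no common fixed point. By (a), the axes of $a_i$, $b_i$ and $v(a_i,b_i)$ stay at bounded rescaled distance from the base points. In particular, by (H1), $v(a,b)$ fixes a point of the tree.

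Let the lines $A$, $A'$ be the limits of the axes of $a_i$, $b_i$. The isometries $a,b$ translate these lines by some $\alpha,\beta\ge0$. By (a) and (H1), for $m\neq0$,
$$
|a^mx-x|=|m|\alpha+2\dist(x,A),\qquad |b^mx-x|=|m|\beta+2\dist(x,A').
$$
By (b) and (H2), $A\cap A'$ has length at most $4(\alpha+\beta)$. Since $v(b,a)=v(a,b)^{-1}$, we may assume $\beta\ge\alpha$.

We claim that $A$ and $b^{10}A$ are disjoint. If $\beta>0$, their projections to $A'$ have length at most $8\beta$ and differ by a shift of $10\beta$. If $\beta=0$, then $A\cap A'=\varnothing$, as there is no common fixed point. The fixed set of $b^{10}$ is exactly $A'$, so $b^{10}$ does not preserve the component of the complement of $A'$ that contains $A$. This proves the claim.

Thus the sets of minimal displacement of $a^{10}$ and $b^{10}a^{-10}b^{-10}$ are disjoint. The product of two such isometries of a real tree has no fixed point \cite[Sect. 1]{CM87}. But this product is $v(a,b)$, a contradiction.

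So some point is moved by $O_B(1)$ by $a$ and $b$, and hence by $v(a,b)$. By (a) it is within $O_B(1)$ of an axis of $v(a,b)$, and (c) follows.
\end{proof}

\begin{lemma}\label{L2}
In a tame action with a homomorphism $\ph$, let $(a,b)$ and $(a',b')$ be noncommuting pairs whose sizes $s,s'$ lie in $[L_1,h^2]$. Put $v=v(a,b)$, $r=r(a,b)$ and $r'=r(a',b')$. Then:
\begin{enumerate}
\item[(a)] $\|r\|\ge hs/C'$, where $C'=O_B(1)$;
\item[(b)] if $g\ne1$ and $\ov(r,g)\ge10s$, then $\ov(v^f,g)\ge s/2$ for some $f\in G$;
\item[(c)] if $\ov(r,r')\ge100\max\{s,s'\}$, then $r=r'$;
\item[(d)] $C_G(r)=\la r\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r=t_1v^{n_1}\cdots t_hv^{n_h}$, where $t_j=a^{\e_j}$ for $j\ge2$ and $t_1\in\{a^{-1},a^{-2}\}$. Extend $t_j$, $n_j$, $\e_j$ periodically to all $j\in\mathbb Z$, and define $g_j$, $j\in\mathbb Z$, by
$$
g_1=t_1,\qquad g_{j+1}=g_jv^{n_j}t_{j+1}.
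$$
Then $g_{j+h}=rg_j$. Since $\|v\|\le1$, Lemma \ref{L1}(c) gives a point $o$ on an axis of $v$ with $|ao-o|\le C$. Consider the broken geodesic with vertices $p_j=g_jo$. We call $[p_j,p_{j+1}]$ its $j$th \emph{side} and $v_j=v^{g_j}$ the \emph{period} of this side.

By (H1), the $j$th side lies within $O_B(1)$ of $Y_{v_j}$, and its length is between $s-O_B(1)$ and $2s+O_B(1)$. Consecutive periods do not commute, because $t_{j+1}$ does not commute with $v$. By Lemma \ref{L1}(b) and (H2), the Gromov product of $p_{j-1}$ and $p_{j+1}$ at $p_j$ is therefore $O_B(1)$. Since $s\ge L_1\gg B$, it follows from (H5) that the broken line is a quasigeodesic with constants $O_B(1)$. As $rp_j=p_{j+h}$, this proves (a).

It also shows that the broken line stays within $O_B(1)$ of an axis of $r$. The vertices project to this axis in their natural order, with gaps between $s-O_B(1)$ and $2s+O_B(1)$. In the situation of (b), some whole side runs within $O_B(1)$ of $Y_g$, and (b) follows from (H2).

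To prove (c), construct the broken line of $(a',b')$ as well, using primes for its data. By (H2), the axes of $r$ and $r'$ run together along a segment $I$ of length at least $99\max\{s,s'\}$. Mark on $I$ the projections of the vertices of both lines. By Lemma \ref{L1}(b) and (H2), there is $C_1=O_B(1)$ such that two sides whose projections share a subsegment of $I$ of length $C_1$ have commuting periods.

A period cannot commute with two consecutive periods of the other line, by (Z). Hence each marked vertex at distance more than $C_1$ from the ends of $I$ is within $C_1$ of a marked vertex of the other line. All sides are much longer than $C_1$. So at least $13$ consecutive sides of the first line are matched with consecutive sides of the second, in the same or in the opposite order, and matched sides have commuting periods.

Call five consecutive sides \emph{regular} if the indices of their four inner vertices, taken modulo $h$, all lie in $[2,h/2]$ or all lie in $[h/2+1,h]$. Our $13$ sides contain nine runs of five sides, and at most four of them are irregular for each line. Choose a run that is regular for both. Let $l$ and $l'$ be the indices of its middle sides.

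For $-2\le j\le2$ put $f_j=g_{l+j}$ and $m_j=n_{l+j}$, and let $e=a^{\e_l}$. If the orders agree, define $f'_j$, $m'_j$, $e'$ in the same way from $l'$. If they are opposite, put
$$
f'_j=g'_{l'-j}(v')^{n_{l'-j}},\qquad m'_j=-n_{l'-j},\qquad e'=(a')^{-\e_{l'}}.
$$
In both cases $v^{f_j}$ commutes with $(v')^{f'_j}$, and
$$
f_{j+1}=f_jv^{m_j}e,\qquad f'_{j+1}=f'_j(v')^{m'_j}e'\qquad(-2\le j\le1).
$$

Let $Z=C_G(v)$, $q=f_0^{-1}f'_0$, $\tilde v=(v')^q$, $\tilde e=(e')^q$ and $z_j=f_j^{-1}f'_jq^{-1}$. Then $z_0=1$, and both $\tilde v$ and $\tilde v^{z_j}$ lie in $Z$. By malnormality, $z_j\in Z$. The recurrences give
$$
\tilde e=\bigl(v^{m_j}\tilde v^{-m'_j}z_j^{-1}\bigr)\,e\,z_{j+1}\qquad(-2\le j\le1).
$$
Since $e\notin Z$ and $Z$ is malnormal, an element of $ZeZ$ has only one expression $zez'$ with $z,z'\in Z$. Therefore $z_{-1}=z_0=z_1=z_2=1$ and
\begin{equation}\label{exp}
v^{m_j}\tilde v^{-m'_j}=\tilde ee^{-1}\qquad(j=-1,0,1).
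\end{equation}
As $v,\tilde v$ are nontrivial elements of the infinite cyclic group $Z$, we get
$$
\frac{m_1-m_0}{m_0-m_{-1}}=\frac{m'_1-m'_0}{m'_0-m'_{-1}} .
$$
Let $l_0,l'_0\in[1,h]$ be the residues of $l,l'$. By regularity, the left side equals $(2l_0+1)/(2l_0-1)$. The right side equals $(2l'_0+1)/(2l'_0-1)$ if the orders agree, and is less than $1$ otherwise. Hence the orders agree, $l_0=l'_0$ and $m_j=m'_j$. Now \eqref{exp} gives $\tilde v=v$ and $\tilde e=e$.

Thus $q$ conjugates $(a',v')$ to $(a,v)$. It follows that $(r')^q=r$ and $(g'_j)^q=g_j$ for all $j$. Substituting $g'_{l'}=q^{-1}g_{l'}q$ into $q=g_l^{-1}g'_{l'}$, we find $q=g_{l'}g_l^{-1}$. This is a power of $r$, because $l\equiv l'\pmod h$. So $r'=r$, and (c) is proved.

Finally, let $f\in C_G(r)$ and apply this argument to $(a',b')=(a^f,b^f)$. We obtain $q\in\la r\ra$ such that $qf$ commutes with the noncommuting elements $a$ and $v$. By (Z), $qf=1$, which proves (d).
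\end{proof}

In Lemmas \ref{L3}--\ref{L6}, $(G,X,\ph)$ is a good triple and $\R=\R(L_1)$. Since $h^2\ge L_1$, Lemma \ref{L1}(c), properness and cocompactness show that $\R$ consists of finitely many conjugacy classes. Give $X$ the rescaled metric $d(x,x')=\lambda|x-x'|$, which is $\lambda\delta$-hyperbolic and has the same cylinders. We have $\lambda\delta\le\delta_0$, $\lambda\Delta_1\le\Delta_0$ and $\lambda T=10\pi\sinh\rho$. So the Small Cancellation Theorem applies to $(X,d)$ and $\R$, and produces $\bar G$ and $\bar X$. (If $\R$ is empty, $\bar X=(X,d)$.) The homomorphism $\ph$ induces $\bar\ph:\bar G\to Q$.

Stable lengths and overlaps of elements of $G$ will still refer to the original metric $|\cdot|$. We will repeatedly use that $\lambda C$, $\lambda\Delta_1$ and $\lambda\Delta_2$ are at most $1$.

\begin{lemma}\label{L3}
If $0<\|g\|<T$ and $r\in\R$, then $\ov(g,r)\le\Delta_1+\|g\|+O(1)$.
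\end{lemma}

\begin{proof}
By (R1), $g\notin\la r\ra=C_G(r)$. So $r^g\neq r$, and $\ov(r,r^g)\le\Delta_1$ by (R2). If a segment $I$ of an axis of $g$ runs along $Y_r$, then $gI$ runs along $Y_{r^g}$. By (H1) and (H2), $\ov(r,r^g)\ge\ov(g,r)-\|g\|-O(1)$.
\end{proof}

\begin{lemma}\label{L4}
For every $D>0$ there is $M$, depending only on $D$ and $\delta$, such that the following holds when $\rho$ is large in terms of $D$. Suppose that $g\neq1$ and $\lambda\ov(g,r)\le D$ for all $r\in\R$. Then an axis of $g$, parametrized by $d$, maps to an $(M,M)$-quasigeodesic of $\bar X$. Moreover, $\|\bar g\|\ge\lambda\|g\|/M$, and this quasigeodesic is at Hausdorff distance at most $M$ from an axis of $\bar g$.
\end{lemma}

\begin{proof}
Take $x,x'$ on the axis and put $\theta(z)=\frac12(d(x,z)-d(x',z))$ for $z\in X$. This function is $1$-Lipschitz for $d$, and $\theta(x')-\theta(x)=d(x,x')$. Up to $O(\lambda)$, its value at $z$ equals its value at the projection of $z$ to the axis. By (H2), $\theta$ varies by at most $D+1$ on each $Y_r$, $r\in\R$.

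Put $M_0=(D+1)/\psi(D+1)\ge1$. By concavity of $\psi$, for $z,z'\in Y_r$,
$$
|\theta(z)-\theta(z')|\le\min\{d(z,z'),D+1\}\le M_0\,\psi(\min\{d(z,z'),D+1\}).
$$
In view of \eqref{cost}, every step of a chain changes $\theta$ by at most $M_0$ times its cost. Hence $d(x,x')\le M_0\dot d(x,x')$. If $d(x,x')\le\rho/10$, then (S1) gives
$$
d(x,x')/M_0\le\bar d(\bar x,\bar x')\le d(x,x').
$$
So (H5) applies to the image of the axis. The assertions about $\bar g$ follow, because the points $g^mx$ stay within $d$-distance $O(\lambda)$ of the axis.
\end{proof}

Lemma \ref{L4} will be used for three values of $D$, all determined before $\lambda$ and $\rho$.

\begin{lemma}\label{L5}
The group $\bar G$ is torsion-free and its action on $\bar X$ is tame.
\end{lemma}

\begin{proof}
Let $\bar g\neq1$ move $\xi\in\bar X$ by at most $\kappa$. By (S1)--(S3), there are $x\in X$ and a preimage $g$ of $\bar g$ with $\bar d(\xi,\bar x)=O(1)$ and $d(gx,x)=O(1)$. By Lemma \ref{L1}(a), both $\lambda\|g\|$ and the $d$-distance from $x$ to $Y_g$ are $O(1)$. In particular $\|g\|<T$, and Lemma \ref{L3} gives $\lambda\ov(g,r)=O(1)$ for all $r\in\R$. By Lemma \ref{L4}, $\|\bar g\|>0$ and $\xi$ is within $O(1)$ of an axis of $\bar g$. Together with (H4), this shows that $\bar G$ is torsion-free. Since the bound $O(1)$ does not depend on $B$, it also proves (T1).

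Suppose that (T2) fails for noncommuting $\bar f,\bar g$. By (H4), they move all points of a geodesic segment of length $B$ by $O(1)$. By (S3), there are $x,x'\in X$ such that $\bar d(\bar x,\bar x')=B+O(1)$ and $\bar f,\bar g$ move both $\bar x$ and $\bar x'$ by $O(1)$. By (S2), we may assume that $\dot d(x,x')=\bar d(\bar x,\bar x')$, and we may choose preimages $f,g$ that move $x$ by $O(1)$ in the metric $\dot d$.

Then $f,g$ move $x'$ by at most $2B+O(1)\le\rho/10$ in this metric. By (S1), they move both $x$ and $x'$ by $O(1)$ in the metric $d$. By Lemma \ref{L1}(a), the numbers $\lambda\|f\|$, $\lambda\|g\|$ and the $d$-distances from $x,x'$ to $Y_f,Y_g$ are all $O(1)$. Since $[f,g]\neq1$, Lemma \ref{L1}(b) and (H2) give $d(x,x')=O(1)$. But $d(x,x')\ge B-O(1)$, which is impossible for large $B$.
\end{proof}

\begin{lemma}\label{L6}
The triple $(\bar G,\bar X,\bar\ph)$ is good.
\end{lemma}

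\begin{proof}
By Lemma \ref{L5}, only (R1) and (R2) remain. Fix $i\in\{1,2\}$. Let $(\bar a,\bar b)$ be a noncommuting pair of size at most $L_i$ with $\bar r=r(\bar a,\bar b)\neq1$, and put $\bar v=v(\bar a,\bar b)$.

First we lift this pair. Since $\|\bar v\|\le1$, we can apply Lemma \ref{L1}(c) in $\bar X$. By (H1) and (S3), there is $x\in X$ such that $\bar a$, $\bar b$ and all $\bar v^j$, $0\le j\le h^2$, move $\bar x$ by at most $R_i=L_i+O_B(1)$. By (S2), choose preimages $a,b$ that move $x$ by at most $R_i$ in the metric $\dot d$. Put $v=v(a,b)$, so that $\dot d(vx,x)\le40R_i$.

If $j<h^2$ and $\dot d(v^jx,x)\le R_i$, then $\dot d(v^{j+1}x,x)\le41R_i\le\rho/10$, and (S1) improves this to $\dot d(v^{j+1}x,x)\le R_i$. By induction and (S1),
$$
d(v^{h^2}x,x)\le\Lambda_i,\qquad\text{where }\Lambda_i=\pi\sinh(R_i/2).
$$
The element $r=r(a,b)$ maps to $\bar r\neq1$, so $r\notin\R\cup\{1\}$. Hence the size $s$ of $(a,b)$ satisfies
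\begin{equation}\label{size}
L_1<s\le\Lambda_i/\lambda\le h^2,
\end{equation}
and Lemma \ref{L2} applies to $(a,b)$.

Next we claim that $\lambda\ov(r,r_0)\le10\Lambda_i+1$ for all $r_0\in\R$. If $s\le L_2$, then $r$ and $r_0$ are distinct elements of $\R(L_2)$, so $\lambda\ov(r,r_0)\le\lambda\Delta_2\le1$. If $s>L_2$, then $\ov(r,r_0)<10s$. Otherwise Lemmas \ref{L2}(b) and \ref{L3} would give $s/2\le\Delta_1+O(1)$, contrary to $L_2\gg\Delta_1$. The claim now follows from \eqref{size}.

So Lemma \ref{L4} applies to $r$ with a constant $M_i$. Note that $\Lambda_i$ and $M_i$ depend only on $\delta$, $B$ and $L_i$. By Lemma \ref{L2}(a) and the choice of $h$,
$$
\|\bar r\|\ge\frac{\lambda hL_1}{C'M_i}\ge T .
$$

Now let $\bar r'\neq1$ come from a second noncommuting pair of size at most $L_i$, and lift it to $r'$ in the same way. Suppose that $\ov(\bar r,(\bar r')^{\bar f})>\Delta_i$ for some $\bar f\in\bar G$. We will show that
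\begin{equation}\label{lift}
r=(r')^f\quad\text{for some preimage $f$ of $\bar f$.}
\end{equation}
By (H2) and Lemma \ref{L4}, there are points $x_1,x_2$ on an axis of $r$ and $y_1,y_2$ on an axis of $r'$ such that
$$
\bar d(\bar x_j,\bar f\bar y_j)\le M'\quad(j=1,2),\qquad
|\bar d(\bar x_1,\bar x_2)-\Delta_i|\le M',
$$
where $M'=2M_i+O(1)$. The images of the two axes are quasigeodesics, so $d(x_1,x_2)$ and $d(y_1,y_2)$ are bounded in terms of $M_i$ and $\Delta_i$.

By (S2), choose $f$ with $\dot d(x_1,fy_1)\le M'$. The triangle inequality and the choice of $\rho$ give $\dot d(x_2,fy_2)\le\rho/10$. By (S1), $d(x_j,fy_j)\le\pi\sinh(M'/2)$ for both $j$. Also $d(x_1,x_2)\ge\Delta_i-M'$. Hence, by (H2) and $\Delta_i\gg L_i$,
$$
\lambda\ov(r,(r')^f)\ge\Delta_i-M'-O(\sinh(M'/2)+1)\ge100\Lambda_i .
$$
Now \eqref{size} and Lemma \ref{L2}(c) give \eqref{lift}.

Taking $\bar f=1$ in \eqref{lift}, we obtain (R2). Taking $r'=r$ and $\bar f\in C_{\bar G}(\bar r)$, we obtain $f\in C_G(r)$. By Lemma \ref{L2}(d), $\bar f\in\la\bar r\ra$. This completes the proof of (R1).
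\end{proof}

\begin{lemma}\label{L7}
Let $Q$ satisfy \eqref{Q}, let $F$ be the free group on a finite set $\A$, and let $\ph:F\to Q$ be a homomorphism. Then $\ph$ factors through a quotient $H$ of $F$ such that $H$ has property {\rm(Z)}, the elements of $\A$ are nontrivial in $H$, and for all noncommuting $a,b\in H$
\begin{equation}\label{rule}
a*b=\begin{cases}1&\text{if }\ph(a)*\ph(b)=1,\\ a&\text{otherwise.}\end{cases}
\end{equation}
In particular, $H$ satisfies \eqref{Q}, and $a*b=1$ whenever $\ph(a)=1$ and $[a,b]\neq1$.
\end{lemma}

\begin{proof}
Let $G(0)=F$ act on its Cayley tree $X(0)$, with edges of length $\kappa+1$. Then (T1) and (T2) are vacuous, and $\R(L_2)$ is empty since all sizes exceed $h^2$. So this triple is good. Repeated use of Lemma \ref{L6} gives good triples $(G(m),X(m),\ph)$, epimorphisms $G(m)\to G(m+1)$ and equivariant $\lambda$-Lipschitz maps $X(m)\to X(m+1)$. Let $H$ be the direct limit of the groups $G(m)$.

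Any finite set of equalities in $H$ already holds in some $G(m)$, so $H$ inherits (Z). An element of $\A$ moves the image of the base vertex by at most $\kappa+1<\rho/5$ in every $X(m)$. By \eqref{K}, it is never killed.

Let $a,b\in F$ have noncommuting images in $H$. Then they do not commute in any $G(m)$, and the size of $(a,b)$ is multiplied by at most $\lambda$ at each step. Eventually it is at most $L_1$, so $r(a,b)=1$ in $H$. This is \eqref{rule}. The last sentence of the lemma holds because $a*b=a$ for commuting $a,b$, and in particular $1*b=1$.
\end{proof}

{\em Proof of Theorem.} We will use three observations.
\begin{enumerate}
\item[(O1)] In a group satisfying \eqref{Q}, we have $(((c*b_1)*b_2)*b_3)*b_4=1$ as soon as $c*b_j=1$ for some $j$.
\item[(O2)] In a group with (Z), if $c=[f,g]\neq1$ and $k\ge1$, then $c$ fails to commute with at least one of $c^{f^{2k}}$, $c^{g^{2k}}$.
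\item[(O3)] If a group with (Z) is mapped to a torsion-free group, then a nontrivial element of the kernel commutes with no element outside the kernel.
\end{enumerate}
In (O1), each partial product is $c$ or $1$, and once it is $1$ it remains so. If (O2) failed, $c$ would commute with both $f$ and $g$, so $f$ and $g$ would commute. Finally, (O3) holds because commuting nontrivial elements have a common nontrivial power.

\medskip

To prove (a), apply Lemma \ref{L7} to $\A=\{a_1,a_2\}$ and the infinite cyclic group $Q$, where $\ph$ sends $a_1$ to a generator and kills $a_2$. Let $S$ be the kernel of $\ph:H\to Q$. It is nontrivial and is generated by the conjugates of $a_2$ by powers of $a_1$. In $(H\times H)\rtimes\la\tau\ra$, where $\tau$ is an involution interchanging the factors, put
$$
x=(a_2,1),\qquad y=(a_1,1)\tau,\qquad \Gamma_1=\la x,y\ra .
$$
Then $y^2=(a_1,a_1)$, so $\Gamma_1=(S\times S)\rtimes\la y\ra$, and $y$ interchanges $S\times1$ and $1\times S$.

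We check that $w_k(f,g)=1$ for all $f,g\in\Gamma_1$. The element $c=[f,g]=(c_1,c_2)$ and its conjugates lie in $S\times S$, so \eqref{w} is computed coordinatewise. If $c_i=1$, then the $i$th coordinate of $w_k(f,g)$ is trivial. If $c_i\neq1$, then by (O1) and Lemma \ref{L7} it suffices to show that $c_i$ does not commute with the $i$th coordinate of one of the four conjugates in \eqref{w}.

When $f,g\in S\times S$, this is (O2). Otherwise, say, $f\in(S\times S)y^m$ with $m\ne0$. Then both coordinates of $f^{2k}$ lie in $Sa_1^{mk}$. By (O3), they do not commute with $c_i$. By (Z), neither does the $i$th coordinate of $c^{f^{2k}}$. Thus $\Gamma_1\in\V$, which proves (a) and the Corollary.

\medskip

To prove (b), put $H_0=1$. Obtain $H_j$ from Lemma \ref{L7} with $\A=\{a_1,\dots,a_j\}$ and $Q=H_{j-1}$, where $\ph(a_i)=a_i$ for $i<j$ and $\ph(a_j)=1$. Let $\hat H$ be the inverse limit of the groups $H_j$. It satisfies \eqref{Q}, since one of the two equalities in \eqref{Q} holds in infinitely many $H_j$.

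For $g\in\hat H$, let $\nu(g)$ be the least $j$ such that $g$ has nontrivial image in $H_j$, with $\nu(1)=\infty$. Then $\nu$ is invariant under conjugation, $\nu(fg^{-1})\ge\min\{\nu(f),\nu(g)\}$, and $\nu(a_i)=i$. Applying \eqref{rule} successively in $H_j,H_{j+1},\dots$, we see that
\begin{equation}\label{nu}
a*b=1\quad\text{if $\nu(a)=j$ and the images of $a,b$ in $H_j$ do not commute.}
\end{equation}

We now use the Ehrenfeucht--Mostowski device of indiscernibles \cite{EM56}. By Ramsey's theorem and a diagonal argument, $(a_i)$ has a subsequence $(b_i)$ with the following property. For any two words $U,U'$ in $m$ variables, the outcome ($<$, $=$ or $>$) of comparing $\nu(U(b_{i+1},\dots,b_{i+m}))$ with $\nu(U'(b_{i+1},\dots,b_{i+m}))$ is the same for all large $i$.

Let $P$ be the group of all sequences in $\hat H$ modulo the eventually trivial ones. Form $P\rtimes\la t\ra$, where $t$ has infinite order and acts by the shift $(g^t)_i=g_{i+1}$. Put
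$$
b=(b_i),\qquad \Gamma_2=\la b,t\ra,\qquad N=\Gamma_2\cap P .
$$
Every $c\in N$ has the form $c_i=U(b_{i-m},\dots,b_{i+m})$ for large $i$. Hence, for $c,c'\in N$, the comparison of $\nu(c_i)$ with $\nu(c'_i)$ is eventually constant. If $c\ne1$, then comparison with $c'=1$ shows that $\nu(c_i)$ is eventually finite. Also $\nu(c_i)\ge i-m$. Comparison with $c'=c^t$ therefore shows that
\begin{equation}\label{inc}
\nu(c_i)<\nu(c_{i+1})<\infty\qquad\text{for all large $i$, whenever } 1\neq c\in N .
\end{equation}

We check that $w_k(f,g)=1$ for all $f,g\in\Gamma_2$. We may assume that $c=[f,g]\in N$ is nontrivial. Fix a large $i$ and put $j=\nu(c_i)$. By (O1) and \eqref{nu}, it suffices to find, among the four conjugates in \eqref{w}, an element $c'$ such that $c_i$ and $c'_i$ do not commute in $H_j$.

When $f,g\in N$, this is (O2) in $H_j$. Otherwise, say, $f\notin N$. Then one of $f^{\pm2k}$ lies in $Nt^{-m}$ with $m>0$. By \eqref{inc}, the corresponding conjugate $c'$ satisfies $\nu(c'_i)=\nu(c_{i-m})<j$. Now (O3), applied to $H_j\to H_{j-1}$, shows that $c_i$ and $c'_i$ do not commute in $H_j$. Thus $\Gamma_2\in\V$.

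The commutator subgroup $\Gamma_2'$ lies in $N$, and it is nontrivial because $b^t\ne b$. Suppose that it has a finite set of nontrivial generators. Among them choose $c$ for which $\nu(c_i)$ is eventually least. Then every $c'\in\Gamma_2'$ satisfies $\nu(c'_i)\ge\nu(c_i)$ for all large $i$. By \eqref{inc}, this is false for $c'=c^{t^{-1}}$. This contradiction proves (b). \qed

\begin{thebibliography}{99}

\bibitem{CDP90} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{C14} R. Coulon, \emph{On the geometry of Burnside quotients of torsion free hyperbolic groups}, Internat. J. Algebra Comput. \textbf{24} (2014), 251--345; see also arXiv:1302.6933.

\bibitem{CSW25} R. Coulon, A. Sisto and H. Wilton, \emph{Power quotients of surface groups and mapping class groups}, arXiv:2507.13701.

\bibitem{CM87} M. Culler and J.W. Morgan, \emph{Group actions on $\mathbb R$-trees}, Proc. London Math. Soc. \textbf{55} (1987), 571--604.

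\bibitem{DG08} T. Delzant and M. Gromov, \emph{Courbure m\'esoscopique et th\'eorie de la toute petite simplification}, J. Topol. \textbf{1} (2008), 804--836.

\bibitem{EM56} A. Ehrenfeucht and A. Mostowski, \emph{Models of axiomatic theories admitting automorphisms}, Fund. Math. \textbf{43} (1956), 50--68.

\bibitem{IS04} S.V. Ivanov and A.M. Storozhev, \emph{On varieties of groups in which all periodic groups are abelian}, arXiv:math/0312492.

\bibitem{KM26} E.I. Khukhro and V.D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, No. 21, Novosibirsk, 2026; arXiv:1401.0300.

\bibitem{KN74} L.G. Kov\'acs and M.F. Newman, \emph{Hanna Neumann's problems on varieties of groups}, Proc. Second Internat. Conf. Theory of Groups (Canberra, 1973), Lecture Notes in Math. 372, Springer, 1974, 417--431.

\bibitem{M97} O. Macedo\'nska, \emph{On identities defining $t$-groups}, 1997; available from the Digital Library of the Silesian University of Technology.

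\bibitem{MS97} O. Macedo\'nska and A. Storozhev, \emph{Varieties of $t$-groups}, Comm. Algebra \textbf{25} (1997), 1589--1593.

\bibitem{MT11} O. Macedo\'nska and W. Tomaszewski, \emph{On Engel and positive laws}, Groups St Andrews 2009 in Bath, vol. 2, Cambridge Univ. Press, 2011.

\bibitem{N67} H. Neumann, \emph{Varieties of groups}, Springer, 1967.

\bibitem{O85} A.Yu. Ol'shanskii, \emph{Varieties in which all finite groups are abelian}, Math. USSR-Sb. \textbf{54} (1986), 57--80.

\bibitem{O89} A.Yu. Ol'shanskii, \emph{Geometry of defining relations in groups}, Nauka, Moscow, 1989; English transl., Kluwer, 1991.

\end{thebibliography}

\end{document}
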